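\documentclass[twoside,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nohead,a4paper]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\oX}{\overline X}
\newcommand{\uX}{\underline X}
\newcommand{\tW}{\widetilde W}
\newcommand{\e}[1]{{\rm e}^{#1}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\begin{document}

\title{Quasi-product forms by first passage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D\c{e}bicki, Dieker and Rolski showed that the componentwise maxima of an ordered
L\'evy process, jointly with their epochs, have a Laplace transform of quasi-product form.
Their proof splits the path at the maximum of each component.
We give a short proof, in the same generality, that rests on the strong Markov property
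at a first-passage time. The point is that two exponential changes of measure give
the same law to the maximum of one component and its epoch.
The proof needs no path decomposition at the maximum, no local time, no approximation,
and no distinction between types of L\'evy processes.
We also derive the resulting formula for the buffer contents and busy periods
of a tandem fluid network.

\vskip 0.2cm \noindent {\em Keywords:}
L\'evy process, first-passage time, exponential tilting, quasi-product form,
tandem fluid network, busy period.

\vskip 0.1cm \noindent AMS 2020 Subject Classification: Primary: 60G51; Secondary: 60K25.
\end{abstract}

\section{Introduction.}
The work of Kella and Whitt~\cite{KW} and Kella~\cite{Kella} showed that fluid queues
in tandem with L\'evy input can be solved in the Laplace domain, although their
stationary buffer contents are dependent.
D\c{e}bicki, Dieker and Rolski~\cite{DDR} traced this to a fluctuation identity.
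Suppose that each component of a L\'evy process $X$, after the first, is a positive multiple of
the preceding one plus an independent subordinator.
Let $\oX$ be the vector of all-time maxima and $G$ the vector of their epochs.
Theorem~3.1 of \cite{DDR} writes the transform of $(\oX,G)$ as a product of ratios of the
transforms of the pairs $(\oX_j,G_j)$, a {\em quasi-product form}.
Theorem~6.1 of \cite{DDR} translates it into the joint law of the buffer contents and
the ages of the busy periods in a tandem network.
See \cite{DM} for background and \cite{DKM} for a recent application.

\medskip
The proof in \cite{DDR} is based on splitting at the maximum, in the tradition of
Millar~\cite{Millar} and Greenwood and Pitman~\cite{GP}: the pieces of $X$ before and after
$G_j$ are independent. This is the difficult step, because $G_j$ is not a stopping time.
The path must be cut either at $G_j$ or just before it, depending on the
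small-time behavior of $X_j$. In the second case one discretizes the local time at the
supremum, passes to a limit, and uses the further fact that $\oX_j=X_j(G_j-)$.

Other methods are available under additional hypotheses.
Badila, Boxma, Resing and Winands~\cite{BBRW} and Kella and Boxma~\cite{KB} obtain
joint workload transforms for ordered inputs; they allow dependence, but no negative jumps.
Gonz\'alez C\'azares and Mijatovi\'c~\cite{GM} treat components that differ by linear drifts.
They avoid local times by first finding the law of the convex minorant through a
random-walk approximation.

\medskip
The purpose of this paper is to prove the full theorem without splitting.
The event $\{G_j>s,\ \oX_j>x\}$ says that $X_j$ eventually exceeds both $x$ and its own
maximum over $[0,s]$. The moment at which it does so {\em is} a stopping time,
and none of $X_j,\ldots,X_n$ reaches its maximum earlier.
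The strong Markov property at this moment shows that $(G_j,\oX_j)$ has the same law under two
exponential tiltings, one involving $X_j,\ldots,X_n$ and the other only $X_j$.
Integrating an exponential function against this law gives the $j$-th ratio of the quasi-product.

The computation at the stopping time is modeled on Lemma~1 of
Alili and Kyprianou~\cite{AK}, who trace it to Darling, Liggett and Taylor~\cite{DLT}.
That lemma concerns a real-valued process and a fixed level, and it expresses a first-passage
transform as a tail probability of the tilted maximum.
What we add is the random level, which captures the epoch $G_j$, and the comparison of two
tiltings, which makes it unnecessary to evaluate the first-passage transform.
From \cite{DDR} we keep the recursion in $j$, the device of deleting the $j$-th arguments to obtain
a ratio, and the averaging over the subordinators.
The passage from maxima to networks also follows their plan, which builds on \cite{Kella,KW};
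we prove what is needed for it. No result of \cite{DDR} or \cite{AK} is assumed.
The separate results of \cite{DDR} on conditioned processes, idle periods and priority systems
are not discussed.

\medskip
The paper has two parts. Section~\ref{sec:passage} introduces the stopping time, and
Section~\ref{sec:distr} completes the proof of the quasi-product form.
The second part is the application. Section~\ref{sec:skorokhod} identifies the steady state of
a tandem network, and Section~\ref{sec:tandem} reads off its transform.

\section{First-passage times.}
\label{sec:passage}
Let $X=(X_1,\ldots,X_n)'$ be a L\'evy process with c\`adl\`ag paths and $X(0-)=X(0)=0$.
We work under the two assumptions of \cite{DDR}, and keep their labels.

\begin{description}
\item[D] Every component of $X$ tends to $-\infty$ almost surely.
\item[G] For $j=2,\ldots,n$ we have $X_j=K_jX_{j-1}+\Upsilon_j$, with a constant $K_j>0$ and a
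subordinator $\Upsilon_j$. The processes $X_1,\Upsilon_2,\ldots,\Upsilon_n$ are independent.
\end{description}

\noindent
(In \cite{DDR}, the independence from $X_1$ is stated in the paragraph following {\bf G}.)
Put $K_j^\ell:=K_{j+1}\cdots K_\ell$ and $K_j^j:=1$.
By {\bf G}, the process $X_\ell-K_j^\ell X_j$ is nondecreasing for $\ell\ge j$, and
$X_j,\Upsilon_{j+1},\ldots,\Upsilon_n$ are independent.

Write $\oX_j(s):=\sup_{0\le u\le s}X_j(u)$, which is $-\infty$ for $s<0$, and
\[
\oX_j:=\sup_{u\ge0}X_j(u),\qquad
G_j:=\inf\{t\ge0: X_j(t)\vee X_j(t-)=\oX_j\}.
\]
Both are finite by {\bf D}. The running supremum is right-continuous, and it is always attained as
a value or a left limit. Hence $G_j>s$ if and only if $\oX_j>\oX_j(s)$.

Now fix $j$ and $s,x\in\R$, and define
\[
m:=x\vee\oX_j(s),\qquad \tau:=\inf\{t\ge0: X_j(t)>m\}.
\]
The event $\{\tau<t\}$ is empty for $t\le s$, and is otherwise determined by the path of $X_j$ on
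$[0,t]$. So $\tau$ is a stopping time for the right-continuous filtration of $X$, and it
depends on $X_j$ only. Moreover,
\begin{equation}
\label{eq:event}
\{\tau<\infty\}=\{\oX_j>m\}=\{G_j>s,\ \oX_j>x\}.
\end{equation}
On this event let $X^*(t):=X(\tau+t)-X(\tau)$, with maxima $\oX_\ell^*$ and epochs $G_\ell^*$.
The strong Markov property \cite[Prop.~I.6]{Bertoin} states that, given $\tau<\infty$,
the process $X^*$ has the law of $X$ and is independent of the past up to and including $\tau$.

\begin{Lemma}
\label{lem:shift}
Assume {\bf D} and {\bf G}. On $\{\tau<\infty\}$ we have, for all $\ell\ge j$,
\[
G_\ell=\tau+G_\ell^*,\qquad \oX_\ell=X_\ell(\tau)+\oX_\ell^*.
\]
\end{Lemma}
\begin{proof}
Choose $v\ge\tau$ with $X_j(v)>m$. For every $u<\tau$ we have $X_j(u)\le m$, and therefore
\[
X_\ell(v)-X_\ell(u)\ge K_j^\ell\,[X_j(v)-X_j(u)]\ge K_j^\ell\,[X_j(v)-m]>0.
\]
Thus $\sup_{u<\tau}X_\ell(u)<\oX_\ell$. The path before $\tau$ can therefore be ignored when
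determining $\oX_\ell$ and $G_\ell$, which is the claim.
\end{proof}

\section{The distribution of $(\oX,G)$.}
\label{sec:distr}
In this section we prove the quasi-product form. For $a,b\ge0$, let
\[
\phi_j(a,b):=\E\e{-aG_j-b\oX_j},\qquad
\theta_\ell(b):=-\log\E\e{-b\Upsilon_\ell(1)}.
\]
Given $\alpha\in\R_+^n$ and $\beta\in\R^n$, we set
\[
b_j:=\sum_{\ell=j}^nK_j^\ell\beta_\ell,\qquad
a_j:=\sum_{\ell=j}^n\alpha_\ell+\sum_{\ell=j+1}^n\theta_\ell(b_\ell),\qquad
Z_j:=\sum_{\ell=j}^n\left(\alpha_\ell G_\ell+\beta_\ell\oX_\ell\right).
\]
Here we require $\beta$ to be {\em admissible}, meaning that $b_1,\ldots,b_n\ge0$.
Every $\beta\in\R_+^n$ is admissible; the wider range is used in Section~\ref{sec:tandem}.
Since $\beta_n=b_n$ and $\beta_\ell=b_\ell-K_{\ell+1}b_{\ell+1}$ for $\ell<n$,
\begin{equation}
\label{eq:parts}
\sum_{\ell=j}^n\beta_\ell y_\ell=b_jy_j+\sum_{\ell=j+1}^nb_\ell\,(y_\ell-K_\ell y_{\ell-1}),
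\qquad y\in\R^n.
\end{equation}
As $\oX_\ell\ge K_\ell\oX_{\ell-1}$, this shows that $Z_j\ge0$, so that $0<\E\e{-Z_j}\le1$.

The next proposition compares the two tiltings.

\begin{Prop}
\label{prop:tilt}
Assume {\bf D} and {\bf G}. For every $j$ and every Borel function $f\ge0$ on $\R^2$,
\[
\frac{\E\left[f(G_j,\oX_j)\,\e{-Z_j}\right]}{\E\e{-Z_j}}
=\frac{\E\left[f(G_j,\oX_j)\,\e{-a_jG_j-b_j\oX_j}\right]}{\phi_j(a_j,b_j)}.
\]
\end{Prop}
\begin{proof}
Each side integrates $f$ against a probability measure on $\R^2$. It thus suffices to
treat the indicator of a quadrant $(s,\infty)\times(x,\infty)$ with $s,x\in\R$.
By (\ref{eq:event}), $f(G_j,\oX_j)$ is then the indicator of $\{\tau<\infty\}$.
Lemma~\ref{lem:shift} and the strong Markov property give
\begin{align*}
\E\left[\e{-Z_j};\tau<\infty\right]
&=\E\left[\e{-\sum_{\ell=j}^n(\alpha_\ell\tau+\beta_\ell X_\ell(\tau))};\tau<\infty\right]
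\E\e{-Z_j},\\
\E\left[\e{-a_jG_j-b_j\oX_j};\tau<\infty\right]
&=\E\left[\e{-a_j\tau-b_jX_j(\tau)};\tau<\infty\right]\phi_j(a_j,b_j).
\end{align*}
It remains to see that the first factors on the right agree. By (\ref{eq:parts}),
\[
\sum_{\ell=j}^n\beta_\ell X_\ell(\tau)=b_jX_j(\tau)+\sum_{\ell=j+1}^nb_\ell\Upsilon_\ell(\tau).
\]
Condition on the process $X_j$. This fixes $\tau$, and by independence it replaces each
$\e{-b_\ell\Upsilon_\ell(\tau)}$ with $\e{-\theta_\ell(b_\ell)\tau}$.
The coefficients of $\tau$ then add up to $a_j$.
\end{proof}

The main theorem follows at once. For $\beta\in\R_+^n$, it is Theorem~3.1 of \cite{DDR}.

\begin{Th}
\label{th:main}
Assume {\bf D} and {\bf G}. For $\alpha\in\R_+^n$ and admissible $\beta$,
\[
\E\e{-\langle\alpha,G\rangle-\langle\beta,\oX\rangle}
=\phi_n(\alpha_n,\beta_n)\prod_{j=1}^{n-1}
\frac{\phi_j(a_j,b_j)}{\phi_j(a_j-\alpha_j,\,b_j-\beta_j)}.
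\]
\end{Th}
\begin{proof}
For $j<n$, Proposition~\ref{prop:tilt} with $f(t,y)=\e{\alpha_jt+\beta_jy}$ reads
\[
\frac{\E\e{-Z_{j+1}}}{\E\e{-Z_j}}=\frac{\phi_j(a_j-\alpha_j,\,b_j-\beta_j)}{\phi_j(a_j,b_j)}.
\]
Multiply over $j=1,\ldots,n-1$, and note that $\E\e{-Z_n}=\phi_n(\alpha_n,\beta_n)$.
\end{proof}

\section{The tandem Skorokhod problem.}
\label{sec:skorokhod}
We turn to $n$ fluid queues in series. Station $j$ has cumulative external input $J_j$,
drain rate $r_j>0$ and initial content $w_j\ge0$.
For $j\ge2$, it also receives $p_j>0$ times the output of station $j-1$
(this is $p_{j-1,j}$ in \cite{DDR}). Terms with a factor $p_1$ are understood to be zero. Put
\[
Y_j(t):=J_j(t)+(p_jr_{j-1}-r_j)t,\qquad X_j:=p_jX_{j-1}+Y_j,\qquad x_j:=p_jx_{j-1}+w_j.
\]
In this notation, the standing assumptions of \cite{DDR} are the following.

\begin{description}
\item[T1] $p_jr_{j-1}>r_j$ for $j\ge2$.
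\item[T2] The inputs $J_2,\ldots,J_n$ have nondecreasing paths.
\item[T3] The input vector $J$ is a L\'evy process.
\item[T4] $J(1)$ has a finite mean, and $\E X_j(1)<0$ for all $j$.
\item[T5] The inputs $J_1,\ldots,J_n$ are independent.
\end{description}

\noindent
They are in force from now on. The processes $Y_2,\ldots,Y_n$ are then strictly increasing,
and $X$ satisfies {\bf G} with $K_j=p_j$ and $\Upsilon_j=Y_j$.
The law of large numbers gives {\bf D}.

The buffer contents $W$ and regulators $L$ are the c\`adl\`ag processes such that each
$L_j$ is nondecreasing, $L_j(0)=0$, and
\begin{equation}
\label{eq:S}
W_j=w_j+Y_j+L_j-p_jL_{j-1}\ge0,\qquad \int_0^\infty W_j\,dL_j=0.
\end{equation}
We recall Skorokhod's lemma \cite[App.~D]{Robert}: if $f$ is c\`adl\`ag and $f(0)\ge0$, then
$l(t)=0\vee\sup_{s\le t}[-f(s)]$ is the unique nondecreasing c\`adl\`ag function with
$l(0)=0$, $f+l\ge0$ and $\int(f+l)\,dl=0$.
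Applied to $j=1,\ldots,n$ in turn, it shows that (\ref{eq:S}) has exactly one solution.
The age of the busy period at station $j$ is
\[
B_j(t):=t-\sup\{s\le t:W_j(s)=0\},\qquad \sup\emptyset:=0.
\]
The next two lemmas express $W$ and $B$ through the path of $X$.

\begin{Lemma}
\label{lem:W}
Let $\tW_j(t):=[x_j+X_j(t)]\vee\sup_{s\le t}[X_j(t)-X_j(s)]$.
Then $W_j=\tW_j-p_j\tW_{j-1}$ and $L_j=\tW_j-x_j-X_j$. In particular, $0\le W_j\le\tW_j$.
\end{Lemma}
\begin{proof}
Define $W$ and $L$ by these formulas; the equality for $W_j$ in (\ref{eq:S}) is then immediate.
The function $L_j$ is the one in Skorokhod's lemma for $f=x_j+X_j$, so $\int\tW_j\,dL_j=0$.
For $j\ge2$, each bracket in the definition of $\tW_j$ is at least $p_j$ times the corresponding
bracket for $j-1$. Hence $0\le W_j\le\tW_j$, which gives the rest of (\ref{eq:S}).
\end{proof}

Write $\uX_j(t):=\inf_{s\le t}X_j(s)$. If $w=0$, then $\tW_j=X_j-\uX_j$.

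\begin{Lemma}
\label{lem:B}
Let $w=0$ and $t>0$. Then $B_j(t)=t-g_j$ almost surely, where
\[
g_j:=\sup\Big\{s\in[0,t]:\inf_{s\le v\le t}X_j(v)=\uX_j(t)\Big\}.
\]
\end{Lemma}
\begin{proof}
We first show that $W_j(s)>0$ for $g_j<s\le t$. Pick $s'\in(g_j,s)$. Then
$\inf_{[s',t]}X_j>\uX_j(t)=\uX_j(s)$, which settles the case $j=1$.
For $j\ge2$, Lemma~\ref{lem:W} and $p_jX_{j-1}=X_j-Y_j$ give
\[
W_j(s)=\inf_{v\le s}\Big(\big[X_j(v)-\uX_j(s)\big]+\big[Y_j(s)-Y_j(v)\big]\Big).
\]
Both brackets are nonnegative. The first is bounded away from zero for $v\ge s'$,
and the second for $v\le s'$. So $W_j(s)>0$.

Since $W_j(0)=0$ and $W_j\le\tW_j$, it remains to show, for each rational $q\ge0$, that $\tW_j$ has
a zero in $[q,t]$ almost surely on $\{q<g_j\}$.
On this event $\inf_{[q,t]}\tW_j=0$, so the stopping times
$\sigma_k:=\inf\{v\ge q:\tW_j(v)<1/k\}$ increase to a limit $\sigma\le t$.
L\'evy processes are quasi-left-continuous \cite[Prop.~I.7]{Bertoin}, that is,
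$X(\sigma_k)\to X(\sigma)$ almost surely on $\{\sigma<\infty\}$.
Thus either $\sigma_k=\sigma$ eventually, or $X$ is continuous at $\sigma$.
Either way, $\tW_j(\sigma)=\lim_k\tW_j(\sigma_k)=0$.
\end{proof}

The usual time reversal now identifies the steady state.

\begin{Prop}
\label{prop:limit}
For every $w\in\R_+^n$, the vector $(W_j(t),B_j(t))_{j\le n}$ converges in distribution to
$(\oX_j-p_j\oX_{j-1},\,G_j)_{j\le n}$ as $t\to\infty$.
\end{Prop}
\begin{proof}
As soon as $\uX_j(t)\le-x_j$ for all $j$, the process $W$ agrees with the one started empty,
by Lemma~\ref{lem:W}. Since $L_j(t)\to\infty$, (\ref{eq:S}) shows that $W_j$ has arbitrarily late
zeros, so the ages eventually agree as well. We may therefore take $w=0$.

Fix $t>0$. The process $\widehat X(u):=X(t)-X((t-u)-)$, $0\le u\le t$, has the same law as
$X$ on $[0,t]$; see \cite[Lem.~II.2]{Bertoin}. Almost surely $X(t-)=X(t)$, and then
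\[
\sup_{u<h}\widehat X_j(u)=X_j(t)-\inf_{t-h\le v\le t}X_j(v),\qquad 0<h\le t.
\]
So $\widehat X_j$ has maximum $\tW_j(t)$, with first epoch $t-g_j$.
By Lemma~\ref{lem:B}, $(\tW(t),B(t))$ is thus distributed as the componentwise maxima of $X$ over
$[0,t]$ together with their first epochs. These equal $(\oX,G)$ once $t\ge\max_jG_j$, and
Lemma~\ref{lem:W} gives the claim.
\end{proof}

\section{Tandem networks.}
\label{sec:tandem}
Let $(W,B)$ now denote the limit in Proposition~\ref{prop:limit}.
Its transform becomes explicit under one more assumption.

\begin{description}
\item[T6] $J_1$ has no negative jumps.
\end{description}

\noindent
In that case $X_j$ has no negative jumps and a negative mean. The function
$\psi_j(b):=\log\E\e{-bX_j(1)}$ is then an increasing bijection of $\R_+$, whose inverse we call
$\Phi_j$. The classical one-dimensional formula for such a process
\cite[Thm.~VII.4]{Bertoin} is
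\begin{equation}
\label{eq:marginal}
\phi_j(a,b)=-\E X_j(1)\,\frac{\Phi_j(a)-b}{a-\psi_j(b)},\qquad a,b\ge0,
\end{equation}
with the quotient defined by continuity when $a=\psi_j(b)$.
As in \cite{DDR}, it serves only to substitute values for the marginal transforms.

For $\omega,\alpha\in\R_+^n$, put $\theta^J_\ell(b):=-\log\E\e{-bJ_\ell(1)}$ and
\[
d_j:=\sum_{\ell=j+1}^n\Big[\theta^J_\ell(\omega_\ell)+(p_\ell r_{\ell-1}-r_\ell)\omega_\ell
+\alpha_\ell\Big].
\]
We arrive at Theorem~6.1 of \cite{DDR}.

\begin{Th}
\label{th:tandem}
Assume {\bf T1--T5}. For $\omega,\alpha\in\R_+^n$,
\[
\E\e{-\langle\omega,W\rangle-\langle\alpha,B\rangle}
=\phi_n(\alpha_n,\omega_n)\prod_{j=1}^{n-1}
\frac{\phi_j(d_j+\alpha_j,\,\omega_j)}{\phi_j(d_j,\,p_{j+1}\omega_{j+1})}.
\]
If {\bf T6} also holds, then, with the same convention as in {\rm(\ref{eq:marginal})}, this equals
\[
-\E X_n(1)\,\frac{\Phi_n(\alpha_n)-\omega_n}{\alpha_n-\psi_n(\omega_n)}
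\prod_{j=1}^{n-1}\left[
\frac{\Phi_j(d_j+\alpha_j)-\omega_j}{d_j+\alpha_j-\psi_j(\omega_j)}\cdot
\frac{d_j-\psi_j(p_{j+1}\omega_{j+1})}{\Phi_j(d_j)-p_{j+1}\omega_{j+1}}\right].
\]
\end{Th}
\begin{proof}
Let $\beta_n:=\omega_n$ and $\beta_j:=\omega_j-p_{j+1}\omega_{j+1}$ for $j<n$.
By Proposition~\ref{prop:limit}, the transform on the left is
$\E\e{-\langle\alpha,G\rangle-\langle\beta,\oX\rangle}$.
Some $\beta_j$ may be negative, but $b_j=\omega_j\ge0$, so $\beta$ is admissible.
Since $\Upsilon_\ell=Y_\ell$, we have $a_j=d_j+\alpha_j$.
Theorem~\ref{th:main} gives the first formula, and (\ref{eq:marginal}) turns it into the second.
\end{proof}

\end{document}
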